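\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Lb}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title{Reflected BSDEs with a non-right-continuous obstacle:\\
a short proof by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
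\maketitle

\begin{abstract}
We give a short proof of the theorem of Grigorova, Imkeller, Offen, Ouknine
and Quenez on existence and uniqueness for reflected backward stochastic
differential equations whose obstacle is not right-continuous. The solution is
built by minimizing a linear functional on a convex set of processes, and the
Skorokhod conditions come from two explicit variations of the minimizer. One
energy inequality, proved by Stieltjes integration by parts, gives both the
compactness and the contraction estimate. The proof uses no Snell envelope, no
Mertens decomposition theorem and no version of It\^o's formula. We then
recover the characterization of the solution as the value of an optimal
stopping problem with $f$-conditional expectations.

\medskip\noindent
\emph{MSC:} 60H10, 60G40, 60G07.\quad
\emph{Keywords:} reflected BSDE, optional obstacle, Skorokhod condition,
energy inequality, optimal stopping, $f$-expectation.
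\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) began with the
linear equations of Bismut \cite{Bismut} and the Lipschitz equations of Pardoux
and Peng \cite{PP}. In the reflected equations (RBSDEs) of El Karoui et al.\
\cite{EKPPQ}, a nondecreasing process holds the solution above an obstacle and
acts only when the two are in contact. The obstacle is continuous in
\cite{EKPPQ}. For c\`adl\`ag obstacles and Poisson noise we refer to
\cite{Ham,HO,QS2}.

Grigorova, Imkeller, Offen, Ouknine and Quenez \cite[Theorem 3.4]{GIOOQ} proved
existence and uniqueness for obstacles which are only right
upper-semicontinuous. Their proof starts from the value family of an optimal
stopping problem, which has to be aggregated into a process. This process is
split by Mertens' theorem \cite{Mertens}, and the pieces are estimated by a
theorem of potential theory. The Skorokhod conditions are taken from the general
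theory of optimal stopping \cite{Maingueneau,EK}. Finally, a contraction is
obtained from the It\^o formula of Gal'chouk and Lenglart and the
Burkholder--Davis--Gundy inequalities.

The theorem has since been extended to arbitrary optional obstacles and general
filtrations \cite{GIOQ}, to discontinuous integrators \cite{PR} and to Meyer
$\sigma$-fields \cite{EOO}; see also \cite{BFO} for incomplete markets. These
works again go through the Snell envelope and its Mertens decomposition. So does
the approximation by c\`adl\`ag obstacles in \cite{BHO}. In the Brownian case,
Klimsiak, Rzymowski and S{\l}omi\'nski \cite{KRS} obtain the solution as the
limit of a modified penalization scheme.

In this paper we prove the theorem of \cite{GIOOQ} directly. Suppose that the
driver is zero. Among the processes $Y$ which lie above the obstacle and are
\emph{given} as a martingale minus a nondecreasing process, we minimize
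$E\int_0^TY_t\,dt$. A minimizer exists because the martingale parts can be kept
bounded in $L^2$ and an upper limit of nondecreasing processes is nondecreasing.
Thus nothing has to be aggregated, and no supermartingale has to be decomposed.
If the nondecreasing process grew away from the obstacle, part of its growth
could be moved to an earlier time, and this would lower $Y$. The bound on the
martingales comes from an elementary inequality, which also handles Lipschitz
drivers. The results we quote are textbook facts, listed in the Appendix. The
deepest are the section theorem, martingale representation, and the existence of
the compensator of a \emph{c\`adl\`ag} increasing process. The proof in
\cite{GIOOQ} depends on all three as well.

Several ingredients have antecedents. The solution of an RBSDE is viewed as a
smallest supersolution by Peng and Xu \cite{PX}. Convex combinations of
martingales are used to construct minimal supersolutions by Drapeau, Heyne and
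Kupper \cite{DHK}, and to prove the Doob--Meyer theorem in \cite{BSV}.
Minimizing over majorants is the classical linear programming view of optimal
stopping; Pennanen and Perkki\"o \cite{PePe} use convex analysis to obtain
optimal stopping times without Snell envelopes. Separating the right jumps is
Mertens' idea. The stochastic intervals on which we vary the minimizer are those
of Maingueneau \cite{Maingueneau}, and they are combined as in \cite{GIOQ}. Our
inequality is a variant of Meyer's energy formula \cite[Chapter VI]{DM}; related
estimates for BSDEs appear in \cite{BPTZ,PR}. The reduction to a fixed driver by
a contraction is the usual one \cite{EKPPQ}. Our contribution is the
construction in Lemma \ref{lem:exist}, and the observation that it reduces the
whole theorem to the single inequality of Lemma \ref{lem:energy}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:rbsde} contains
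the complete proof of existence and uniqueness. In Section \ref{sec:stop} we
deduce the link with optimal stopping, and in Section \ref{sec:further} we treat
obstacles without left limits.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{GIOOQ}. Fix $T>0$ and a $\sigma$-finite measure
$\nu$ on a measurable space $E$. The space $(\Omega,\cF,P)$ carries a real
Brownian motion $W$ and an independent Poisson random measure with intensity
$dt\otimes\nu$, whose compensated version is $\tilde N$. Their completed natural
filtration $(\cF_t)_{t\le T}$ satisfies the usual conditions. For a stopping
time $S\le T$, we write $\cT_{S,T}$ for the set of stopping times with values in
$[S,T]$. Relations between processes hold up to indistinguishability. The
processes of left and right limits of $X$ are $X_-$ and $X_+$, with
$X_{T+}:=X_T$. We put $\Delta X:=X-X_-$ and $X^*:=\sup_t|X_t|$. The norms of
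$L^2(P)$ and $L^2_\nu:=L^2(\nu)$ are $\|\cdot\|_2$ and $\|\cdot\|_\nu$. We need
the following sets.
\begin{itemize}
\item $\cM^2$: the c\`adl\`ag square-integrable martingales.
\item $\cS^2$: the optional processes $X$ with
$E[\esssup_{\tau\in\cT_{0,T}}X_\tau^2]<\infty$.
\item $\Lb^2$ and $\Hb^2$: the progressive, respectively predictable, elements
of $L^2(dP\otimes dt)$.
\item $\Hb^2_\nu$: the predictable elements of $L^2(dP\otimes dt\otimes d\nu)$.
\item $\cA$: the pairs $(A,C)$ of nondecreasing c\`adl\`ag processes in $\cS^2$
such that $A$ is predictable with $A_0=0$, and $C$ is purely discontinuous with
$C_{0-}=0$ and $C_T=C_{T-}$.
\end{itemize}
For $\beta>0$ we set $\|g\|_\beta^2:=E\int_0^Te^{\beta t}g_t^2\,dt$ on $\Lb^2$
and $\|k\|_{\nu,\beta}^2:=E\int_0^Te^{\beta t}\|k_t\|_\nu^2\,dt$ on $\Hb^2_\nu$.

\begin{remark}\label{rem:dom}
Let $X\in\cS^2$, and let $R\in\cM^2$ have terminal value
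$\esssup_\tau|X_\tau|$. Then $|X_\tau|\le R_\tau$ for every $\tau$, so that
$|X|\le R$ by (F1) of the Appendix. By Doob's inequality, $R^*\in L^2$.
\end{remark}

\begin{definition}
A \emph{Lipschitz driver} is a real function $f(\omega,t,y,z,\kappa)$ on
$\Omega\times[0,T]\times\R^2\times L^2_\nu$, measurable for the product of the
progressive and Borel $\sigma$-fields, such that $f(\cdot,0,0,0)\in\Lb^2$ and,
for some constant $L$, $dP\otimes dt$-a.e.,
\[
|f(t,y,z,\kappa)-f(t,y',z',\kappa')|
\le L\big(|y-y'|+|z-z'|+\|\kappa-\kappa'\|_\nu\big)
\]
for all values of the arguments. It is \emph{predictable} if the progressive
$\sigma$-field can be replaced by the predictable one.
\end{definition}

A process $X$ is \emph{right upper-semicontinuous} (r.u.s.c.) if its paths
satisfy $\limsup_{s\downarrow t}X_s\le X_t$ for all $t<T$. It is \emph{left
upper-semicontinuous} (l.u.s.c.) \emph{along stopping times} if
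$\limsup_nX_{\tau_n}\le X_\tau$ a.s.\ whenever $\tau_n\uparrow\tau$ in
$\cT_{0,T}$.

\section{Reflected BSDE with a non-right-continuous obstacle}\label{sec:rbsde}

In this section the obstacle $\xi$ is any process in $\cS^2$ with left limits.
In \cite{GIOOQ} it is also assumed to be r.u.s.c., which we shall not need here.

\begin{definition}[\cite{GIOOQ}]\label{def:sol}
A \emph{solution} of the RBSDE with parameters $(f,\xi)$ consists of
$(Y,Z,k)\in\cS^2\times\Hb^2\times\Hb^2_\nu$ and $(A,C)\in\cA$ such that
$Y\ge\xi$ and, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{eq:rbsde}
\begin{split}
Y_t=\xi_T&+\int_t^Tf(s,Y_s,Z_s,k_s)\,ds-\int_t^TZ_s\,dW_s
-\int_t^T\!\!\int_Ek_s(e)\,\tilde N(ds,de)\\
&+A_T-A_t+C_{T-}-C_{t-}.
\end{split}
\end{equation}
Moreover, with $A^c$ the continuous part of $A$, the \emph{Skorokhod conditions}
\begin{equation}\label{eq:sk0}
\int_0^T\one_{\{Y_t>\xi_t\}}\,dA^c_t=0,\qquad
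(Y_{\sigma-}-\xi_{\sigma-})\Delta A_\sigma=0,\qquad
(Y_\tau-\xi_\tau)\Delta C_\tau=0
\end{equation}
must hold a.s.\ for all predictable $\sigma\in\cT_{0,T}$ and all
$\tau\in\cT_{0,T}$.
\end{definition}

A jump of $C$ at $T$ would affect neither \eqref{eq:rbsde} nor \eqref{eq:sk0}.
This is the reason for the normalization $C_T=C_{T-}$, which is implicit in
\cite{GIOOQ}.

\begin{remark}\label{rem:sk}
By \eqref{eq:rbsde}, $Y$ has left and right limits. The conditions
\eqref{eq:sk0} are equivalent to
\begin{equation}\label{eq:sk}
\int_{]0,T]}(Y_{t-}-\xi_{t-})\,dA_t=0
\quad\text{and}\quad
\int_{[0,T]}(Y_t-\xi_t)\,dC_t=0\qquad\text{a.s.}
\end{equation}
For the jumps this follows from (F1). For $A^c$, note that a left-limited
function $h$, here $Y-\xi$, differs from $h_-$ on a countable set only. Indeed,
each $t>0$ is the right end of an open interval on which
$|h-h_-|\le\varepsilon$, and the intervals attached to the points where
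$|h-h_-|>\varepsilon$ are disjoint.
\end{remark}

\begin{remark}\label{rem:max}
For any solution, $Y-Y_+=\Delta C$ is nonnegative and vanishes on $\{Y>\xi\}$.
Since $Y\ge\xi$, it follows that $Y=\xi\vee Y_+$.
\end{remark}

We begin with the inequality on which the proof rests.

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $Y=M-A-C_-$, where $M\in\cM^2$ and $A$, $C$ are c\`adl\`ag adapted processes
with square-integrable total variation. Suppose that $A$ is predictable,
$A_0=C_{0-}=0$ and $C_T=C_{T-}$. Then, for every $t\in[0,T]$,
\begin{equation}\label{eq:energy}
E\big[Y_t^2+(M_T-M_t)^2\big]\le
E\Big[Y_T^2+2\int_{]t,T]}Y_{s-}\,dA_s+2\int_{[t,T]}Y_s\,dC_s\Big].
\end{equation}
\end{lemma}

\begin{proof}
We work on $[t,T]$, with the domains of integration of \eqref{eq:energy}.
Subtracting $A_t$, $C_{t-}$ and $A_t+C_{t-}$ from $A$, $C$ and $M$ respectively,
we may assume that $A_t=C_{t-}=0$. Then $M_t=Y_t$, and the left-hand side of
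\eqref{eq:energy} is $E[M_T^2]$. Pathwise integration by parts gives
\[
A_T^2\ge2\int A_-\,dA,\qquad C_T^2\ge2\int C_-\,dC,\qquad
A_TC_T=\int C_-\,dA+\int A\,dC .
\]
Hence $V:=A_T+C_T$ satisfies
\[
V^2\ge2\int(A_-+C_-)\,dA+2\int(A+C_-)\,dC .
\]
On the other hand, $E[M_TV]=E[\int M_-\,dA+\int M\,dC]$ by (F2). As $Y_T=M_T-V$,
we obtain
\[
E[M_T^2-Y_T^2]=E[2M_TV-V^2]\le2E\Big[\int Y_-\,dA+\int Y\,dC\Big].\qedhere
\]
\end{proof}

The next lemmas concern drivers $g\in\Lb^2$, which do not depend on
$(y,z,\kappa)$.

\begin{lemma}[A priori estimate]\label{lem:est}
For $i=1,2$, let $(Y^i,Z^i,k^i,A^i,C^i)$ be a solution with parameters
$(g^i,\xi)$, where $g^i\in\Lb^2$. Write $\delta Y:=Y^1-Y^2$, and similarly for
the other processes. For every $\beta>1$,
\begin{equation}\label{eq:est}
\|\delta Y\|_\beta^2+\|\delta Z\|_\beta^2+\|\delta k\|_{\nu,\beta}^2
\le\frac1{\beta-1}\,\|\delta g\|_\beta^2 .
\end{equation}
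If $g^1=g^2$, the two solutions coincide; in particular, $\delta Y$, $\delta A$
and $\delta C$ are indistinguishable from $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sk}, we have $\delta Y_-\,dA^1=(\xi_--Y^2_-)\,dA^1\le0$ and
$\delta Y_-\,dA^2=(Y^1_--\xi_-)\,dA^2\ge0$. Thus $\delta Y_-\,d(\delta A)\le0$.
In the same way, $\delta Y\,d(\delta C)\le0$. Apply Lemma \ref{lem:energy} to
$\delta Y$, with $\delta A+\int_0^\cdot\delta g_s\,ds$ in place of $A$ and
$\delta C$ in place of $C$. Since $\delta Y_T=0$,
\[
E[\delta Y_t^2]+E\int_t^T\big(\delta Z_s^2+\|\delta k_s\|_\nu^2\big)\,ds
\le2E\int_t^T\delta Y_s\,\delta g_s\,ds .
\]
Integrate this against $\beta e^{\beta t}dt$ and add the same inequality for
$t=0$. As $1+\int_0^s\beta e^{\beta t}dt=e^{\beta s}$, we get
\[
\beta\|\delta Y\|_\beta^2+\|\delta Z\|_\beta^2+\|\delta k\|_{\nu,\beta}^2
\le2E\int_0^Te^{\beta s}\delta Y_s\,\delta g_s\,ds
\le(\beta-1)\|\delta Y\|_\beta^2+\frac{\|\delta g\|_\beta^2}{\beta-1},
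\]
which is \eqref{eq:est}.

If $\delta g=0$, then $\delta Z=0$, $\delta k=0$, and a.s.\ the paths of $Y^1$
and $Y^2$ agree Lebesgue-almost everywhere. They therefore have the same right
limits, and $Y^1=Y^2$ by Remark \ref{rem:max}. Finally, $\Delta C=Y-Y_+$
determines $C$, and \eqref{eq:rbsde} then determines $A$.
\end{proof}

We look for a solution in the convex set
\[
\cV:=\{M-K:\ M\in\cM^2,\ K\in\cS^2\text{ nondecreasing}\}.
\]
Here $K$ is not required to be predictable or right-continuous. This makes
membership in $\cV$ easy to check, and the next lemma shows that nothing is lost.

\begin{lemma}\label{lem:form}
Every $Y\in\cV$ can be written as $Y=M-A-C_-$ with $M\in\cM^2$ and
$(A,C)\in\cA$.
\end{lemma}

\begin{proof}
Write $Y=M'-K$, where we may take $K_0=0$. Put
$C_t:=\sum_{0\le s\le t}(K_{s+}-K_s)$ and $A':=K-C_-$. Both processes are
nondecreasing, c\`adl\`ag and bounded by $K_T$. They are adapted by (F1), because
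$K_+-K$ is optional and, on $]0,T]$, vanishes outside the jump times of the
c\`adl\`ag adapted process $K_+$. Let $A$ be the compensator of $A'$, and let $X$
be the bounded martingale with $X_T=A_T\wedge n$. By (F2), (F3) and Doob's
inequality,
\[
\|X_T\|_2^2\le E[X_TA_T]=E\int X_-\,dA=E\int X_-\,dA'\le2\|X_T\|_2\|K_T\|_2 .
\]
Letting $n\to\infty$ shows that $A_T\in L^2$. It remains to set $M:=M'-A'+A$.
\end{proof}

\begin{lemma}\label{lem:exist}
For every $g\in\Lb^2$, the RBSDE with parameters $(g,\xi)$ has a solution.
\end{lemma}

The proof has three steps. The first produces a minimizer. The second lowers it
at countably many times, so as to meet the terminal condition and the condition
on $C$. The third shows that the condition on $A$ follows from minimality.

\begin{proof}
Adding $\int_0^\cdot g_s\,ds$ to both $\xi$ and $Y$ reduces the problem to the
case $g=0$. By (F4), it is then enough to find $Y=M-A-C_-$, with $M\in\cM^2$ and
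$(A,C)\in\cA$, such that $Y\ge\xi$, $Y_T=\xi_T$ and \eqref{eq:sk} holds. Choose
$R\in\cM^2$ with $|\xi|\le R$ (Remark \ref{rem:dom}), and set
\[
\cV_\xi:=\{Y\in\cV:\ \xi\le Y\le R\},\qquad J(Y):=E\int_0^TY_t\,dt .
\]
The set $\cV_\xi$ is convex and contains $R$, and its elements satisfy
$|Y|\le R^*$.

\medskip\noindent
\textbf{Step 1: $J$ attains its minimum on $\cV_\xi$.}
Let $Y=M-A-C_-\in\cV_\xi$ be written as in Lemma \ref{lem:form}, and put
$\rho:=\|R^*\|_2$. Since $A_T+C_T=M_T-Y_T$, inequality \eqref{eq:energy} at $t=0$
yields
\[
\|M_T\|_2^2\le\rho^2+2E\big[R^*(M_T-Y_T)\big]\le3\rho^2+2\rho\|M_T\|_2 ,
\]
whence $\|M_T\|_2\le3\rho$.

Take a minimizing sequence $Y^n=M^n-K^n$, decomposed in this way. Then $(M^n_T)$
is bounded in $L^2$. By weak compactness and Mazur's lemma, after replacing each
$(M^n,K^n)$ by a convex combination of the $(M^j,K^j)$, $j\ge n$, we may assume
that $(M^n_T)$ converges in $L^2$. The new sequence is still minimizing, because
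$J$ is linear. By Doob's inequality, after passing to a subsequence, $M^n$
converges a.s.\ uniformly to some $M\in\cM^2$. The process $Y:=\liminf_nY^n$ is
optional and lies between $\xi$ and $R$, and $M-Y=\limsup_nK^n$ is nondecreasing.
Thus $Y\in\cV_\xi$. By Fatou's lemma, $Y$ minimizes $J$.

\medskip\noindent
\textbf{Step 2: the terminal value and the condition on $C$.}
Let $Y=M-K$ be this minimizer. Define $\hat Y_t:=\xi_t\vee Y_{t+}$ for $t<T$, and
$\hat Y_T:=\xi_T$. This process is optional, and $\xi\le\hat Y\le Y$ because
$Y_+\le Y$. The process $\hat K:=M-\hat Y$ satisfies
\[
\hat K_s\le K_{s+}\le K_t\le\hat K_t\qquad(s<t),
\]
so $\hat Y\in\cV_\xi$. Moreover, $\hat Y_t=Y_t$ at each continuity point $t<T$ of
$K$, hence at all but countably many times. Therefore $J(\hat Y)=J(Y)$, and
$\hat Y_+=Y_+$ on $[0,T[$.

We now rename $\hat Y$ as $Y$, so that $Y_T=\xi_T$ and $Y=\xi\vee Y_+$. Write
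$Y=M-A-C_-$ by a new application of Lemma \ref{lem:form}. Then $\Delta C=Y-Y_+$
vanishes on $\{Y>\xi\}$, which is the second condition in \eqref{eq:sk}.

\medskip\noindent
\textbf{Step 3: the condition on $A$.}
Fix rationals $r\in[0,T[$ and $\varepsilon>0$, and define
\[
\tau=\tau_{r,\varepsilon}:=\inf\{t\ge r:\ Y_t<\xi_t+\varepsilon\}\wedge T,
\qquad
B_t:=(A_{t\wedge\tau}-A_{t\wedge r})\wedge\varepsilon .
\]
By (F1), $\tau$ is a stopping time. Both $B$ and $A-B$ are nondecreasing, and
$B=0$ on $[0,r]$. We remove $B$ from $A$ and replace it by a single jump of size
$E[B_T\mid\cF_r]$ at time $r$. To do so, let $X\in\cM^2$ have terminal value
$B_T$, and put
\[
U_t:=X_t-B_t=E[B_T-B_t\mid\cF_t],\qquad Y':=Y-U\one_{[r,T]} .
\]
We have $0\le U\le\varepsilon$. Also $U=0$ on $[\tau,T]$, since $B_T=B_\tau$ is
$\cF_\tau$-measurable. As $Y\ge\xi+\varepsilon$ on $[r,\tau[$, it follows that
$\xi\le Y'\le Y$. Furthermore,
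\[
Y'=\big(M-X+X_{\cdot\wedge r}\big)-\big(A-B+C_-+X_r\one_{[r,T]}\big),
\]
where the first bracket is in $\cM^2$ and the second is a nondecreasing element
of $\cS^2$. Hence $Y'\in\cV_\xi$, and minimality gives
\[
0\ge J(Y)-J(Y')=E\int_r^T(B_T-B_t)\,dt .
\]
Since $B$ is nondecreasing and right-continuous, this forces $B_T=B_r=0$, that
is, $A_\tau=A_r$ a.s.

Almost surely, then, $dA$ charges none of the countably many intervals
$]r,\tau_{r,\varepsilon}]$. These intervals cover $\{Y_->\xi_-\}$. Indeed, if
$Y_{t-}>\xi_{t-}$, then $Y\ge\xi+\varepsilon$ on $[r,t[$ for some rationals $r<t$
and $\varepsilon>0$, and so $t\le\tau_{r,\varepsilon}$. This proves the first
condition in \eqref{eq:sk}.
\end{proof}

We can now prove \cite[Theorem 3.4]{GIOOQ}.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $f$ be a Lipschitz driver and let $\xi\in\cS^2$ have left limits. The RBSDE
with parameters $(f,\xi)$ has a unique solution
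$(Y,Z,k,A,C)\in\cS^2\times\Hb^2\times\Hb^2_\nu\times\cS^2\times\cS^2$, and
\[
Y_S=\xi_S\vee Y_{S+}\quad\text{a.s., for every }S\in\cT_{0,T}.
\]
The process $A$ is continuous if and only if $Y$ is l.u.s.c.\ along stopping
times. This is the case whenever $\xi$ is l.u.s.c.\ along stopping times.
\end{theorem}

\begin{proof}
For $g\in\Lb^2$, Lemmas \ref{lem:est} and \ref{lem:exist} give a unique solution
$(Y^g,Z^g,k^g,A^g,C^g)$ with parameters $(g,\xi)$. Set
$\Phi(g):=f(\cdot,Y^g,Z^g,k^g)\in\Lb^2$. By \eqref{eq:est},
\[
\|\Phi(g^1)-\Phi(g^2)\|_\beta^2\le\frac{3L^2}{\beta-1}\,\|g^1-g^2\|_\beta^2 .
\]
For $\beta>1+3L^2$, the map $\Phi$ is a contraction of $\Lb^2$, so it has exactly
one fixed point. The solutions with parameters $(f,\xi)$ are precisely the
solutions with parameters $(g,\xi)$ for which $\Phi(g)=g$. This proves existence
and uniqueness. The formula for $Y_S$ is Remark \ref{rem:max}.

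Let $\sigma\in\cT_{0,T}$ be predictable and positive. By (F4) and
\eqref{eq:rbsde}, $\Delta A_\sigma=Y_{\sigma-}-Y_\sigma$. If $Y$ is l.u.s.c.\
along stopping times, a sequence announcing $\sigma$ shows that
$Y_{\sigma-}\le Y_\sigma$. If $\xi$ is l.u.s.c.\ along stopping times, then on
$\{\Delta A_\sigma>0\}$ we have
$Y_{\sigma-}=\xi_{\sigma-}\le\xi_\sigma\le Y_\sigma$. In both cases
$\Delta A_\sigma=0$ a.s., so $A$ is continuous by (F1). Conversely, if $A$ is
continuous, then $Y$ is the sum of an element of $\cM^2$ and a left-continuous
process. By (F4), $Y_{\tau_n}\to Y_\tau$ a.s.\ whenever $\tau_n\uparrow\tau$.
\end{proof}

\begin{remark}
In \cite{GIOOQ} the contraction is set up with the $\cS^2$-norm of $Y$, because
an integral norm does not identify optional processes up to
indistinguishability. By Remark \ref{rem:max}, it does identify
\emph{solutions}. This is why we need neither a maximal estimate for $\delta Y$
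nor the completeness of $\cS^2$.
\end{remark}

\section{Application to optimal stopping with $f$-conditional expectations}
\label{sec:stop}

\subsection{The problem}

Let $f$ be a predictable Lipschitz driver, let $S\le\tau$ belong to $\cT_{0,T}$,
and let $\zeta\in L^2(\cF_\tau)$. The $f$-conditional expectation
$\cE^f_{S,\tau}(\zeta)$ is the value at time $S$ of the solution of the
non-reflected BSDE on $[S,\tau]$ with driver $f$ and terminal value $\zeta$; see
(F5). The problem is to maximize $\cE^f_{S,\tau}(\xi_\tau)$ over
$\tau\in\cT_{S,T}$. As in \cite{GIOOQ}, we impose the usual condition for the
comparison of BSDEs with jumps.

\begin{assumption}\label{ass}
There is an $L^2_\nu$-valued map $\theta_t^{y,z,\kappa,\kappa'}$, measurable for
the product of the predictable and Borel $\sigma$-fields and bounded in
$L^2_\nu$, such that $dP\otimes dt$-a.e., for all $(y,z,\kappa,\kappa')$, we have
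$\theta_t^{y,z,\kappa,\kappa'}\ge-1$ $\nu$-a.e.\ and
\[
f(t,y,z,\kappa)-f(t,y,z,\kappa')
\ge\int_E\theta_t^{y,z,\kappa,\kappa'}\,(\kappa-\kappa')\,d\nu .
\]
\end{assumption}

\subsection{The value function as the solution of the RBSDE}

At this point \cite{GIOOQ} uses the Gal'chouk--Lenglart formula a second time.
We use instead the familiar device of absorbing the nondecreasing process into
the unknown.

\begin{lemma}\label{lem:super}
Let $f$ satisfy Assumption \ref{ass}. Let
$(X,Z,k)\in\cS^2\times\Hb^2\times\Hb^2_\nu$, and let $K\in\cS^2$ be predictable,
nondecreasing and zero on $[0,S]$. Suppose that, for $t\in[S,\tau]$,
\[
X_t=X_S-\int_S^tf(s,X_s,Z_s,k_s)\,ds+\int_S^tZ_s\,dW_s
+\int_S^t\!\!\int_Ek_s(e)\,\tilde N(ds,de)-K_t .
\]
Then $\cE^f_{S,\tau}(X_\tau+c)\le X_S+ce^{LT}$ for every constant $c\ge0$.
\end{lemma}

\begin{proof}
Put $D_t:=ce^{L(T-t)}+K_t-L\int_0^te^{-L(t-s)}K_s\,ds$. This is a predictable
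process in $\cS^2$ with $D_S\le ce^{LT}$. We have $D\ge c$, because $K$ is
nonnegative and nondecreasing. Differentiating $D-K$ shows that
$D_t=D_0+K_t-L\int_0^tD_s\,ds$. Hence $(X+D,Z,k)$ solves on $[S,\tau]$ the
non-reflected BSDE with driver
\[
f'(t,y,z,\kappa):=f(t,y-D_t,z,\kappa)+LD_t .
\]
This driver satisfies Assumption \ref{ass}, and $f'\ge f$ by the Lipschitz
property. By (F5),
\[
X_S+D_S=\cE^{f'}_{S,\tau}(X_\tau+D_\tau)\ge\cE^f_{S,\tau}(X_\tau+c).\qedhere
\]
\end{proof}

With this lemma, \cite[Theorem 4.2]{GIOOQ} follows by the verification argument
used there.

\begin{theorem}[Characterization]
Let $f$ be a predictable Lipschitz driver satisfying Assumption \ref{ass}, and
let $\xi\in\cS^2$ be left-limited and r.u.s.c. Let $Y$ be given by Theorem
\ref{thm:main}. For every $S\in\cT_{0,T}$,
\[
Y_S=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau)\quad\text{a.s.}
\]
Moreover, for $\varepsilon>0$, the stopping time
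$\sigma:=\inf\{t\ge S:Y_t\le\xi_t+\varepsilon\}$ satisfies
$Y_S\le\cE^f_{S,\sigma}(\xi_\sigma)+\varepsilon e^{LT}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:super} with $X=Y$, $c=0$, and $K$ the increment of $A+C_-$
after $S$. Together with (F5), it gives
$\cE^f_{S,\tau}(\xi_\tau)\le\cE^f_{S,\tau}(Y_\tau)\le Y_S$ for all
$\tau\in\cT_{S,T}$. It therefore suffices to prove the last assertion.

The infimum defining $\sigma$ is attained. Otherwise, right upper-semicontinuity
would give $Y_{\sigma+}\le\xi_\sigma+\varepsilon$, and then
$Y_\sigma=\xi_\sigma\vee Y_{\sigma+}\le\xi_\sigma+\varepsilon$, a contradiction.
Next, $Y>\xi$ on $[S,\sigma[$ and $Y_-\ge\xi_-+\varepsilon$ on $]S,\sigma]$. By
\eqref{eq:sk}, $A+C_-$ is constant on $[S,\sigma]$. Hence
\[
Y_S=\cE^f_{S,\sigma}(Y_\sigma)\le\cE^f_{S,\sigma}(\xi_\sigma+\varepsilon)
\le\cE^f_{S,\sigma}(\xi_\sigma)+\varepsilon e^{LT}.
\]
The last inequality is Lemma \ref{lem:super} for
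$X=\cE^f_{\cdot,\sigma}(\xi_\sigma)$, $K=0$ and $c=\varepsilon$.
\end{proof}

\section{Further remarks}\label{sec:further}

Left limits of $\xi$ were needed only to pass from \eqref{eq:sk0} to
\eqref{eq:sk}. For an arbitrary $\xi\in\cS^2$, read $\xi_{t-}$ as
$\limsup_{s\uparrow t,\,s<t}\xi_s$ and take \eqref{eq:sk} as the Skorokhod
conditions. The proofs of existence, of uniqueness and of $Y=\xi\vee Y_+$ are then
unchanged. In our filtration, this recovers the well-posedness result of
\cite{GIOQ}.

If such a $\xi$ is r.u.s.c., then \eqref{eq:sk0} and \eqref{eq:sk} are still
equivalent, so the extension indicated in \cite[Section 3]{GIOOQ} is covered too.
To see this, note that either form gives $Y=\xi\vee Y_+$. Fix a path, and let $G$
be the open set of times near which $Y-\xi$ is bounded away from $0$. Both
$\{Y_->\xi_-\}$ and $\{Y>\xi\}$ contain $G\cap{}]0,T[$. Each point of the first
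set is the right end of an open interval contained in $G$. Each point $t$ of the
second is the left end of such an interval, because
$Y_{t+}=Y_t>\xi_t\ge\limsup_{s\downarrow t}\xi_s$. Both sets thus differ from $G$
by countably many points, which $dA^c$ does not charge.

\appendix
\section{Classical results used}

Besides Doob's inequality, optional sampling and elementary functional analysis,
we use the following facts. They hold under the usual conditions, and (F4) and
(F5) refer to the filtration of Section \ref{sec:prelim}. Fact (F5) is used only
in Section \ref{sec:stop}.

\begin{description}
\item[(F1)] \emph{Stopping times} (\cite[Chapter IV]{DM},
\cite[Sections I.1--I.2]{JS}). The d\'ebut of a progressive set is a stopping
time. If $X$ and $X'$ are optional and $X_\tau\le X'_\tau$ a.s.\ for all
$\tau\in\cT_{0,T}$, then $X\le X'$. The jumps of a c\`adl\`ag adapted
(respectively predictable) process are exhausted by a sequence of stopping times
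(respectively predictable times). A positive predictable time is the increasing
limit of a sequence of strictly smaller stopping times.

\item[(F2)] \emph{Projection formulas} (\cite[Chapter VI]{DM},
\cite[Section I.3]{JS}). Let $M$ be a bounded c\`adl\`ag martingale, and let $V$
be a c\`adl\`ag adapted process of integrable variation with $V_{0-}=0$. Then
$E[M_TV_T]=E\int_{[0,T]}M_s\,dV_s$. If $V$ is predictable and $V_0=0$, then also
$E[M_TV_T]=E\int_{]0,T]}M_{s-}\,dV_s$. By truncation of $M_T$ and Doob's
inequality, both formulas extend to $M\in\cM^2$ when the variation of $V$ is in
$L^2$.

\item[(F3)] \emph{Compensator} (\cite[Section I.3]{JS}). Let $A'$ be c\`adl\`ag,
adapted and nondecreasing, with $A'_0=0$ and $E[A'_T]<\infty$. There is a
predictable process $A$ with the same properties such that $A'-A$ is a
martingale. It satisfies $E\int H\,dA=E\int H\,dA'$ for every nonnegative
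predictable $H$.

\item[(F4)] \emph{Martingale representation} (\cite[Lemma 2.3]{TL}). Every
$M\in\cM^2$ equals $M_0+\int Z\,dW+\iint k\,d\tilde N$ for a unique
$(Z,k)\in\Hb^2\times\Hb^2_\nu$, and
$E[(M_T-M_t)^2]=E\int_t^T(Z_s^2+\|k_s\|_\nu^2)\,ds$. In particular, $M$ does not
jump at predictable times. Equivalently, $M_{\tau_n}\to M_\tau$ a.s.\ whenever
$\tau_n\uparrow\tau$ in $\cT_{0,T}$.

\item[(F5)] \emph{Non-reflected BSDEs} (\cite{TL}, \cite[Theorem 4.2]{QS1}). Let
$f$ be a predictable Lipschitz driver, $S\le\tau$ and $\zeta\in L^2(\cF_\tau)$.
The equation
\[
-dX_t=f(t,X_t,Z_t,k_t)\,dt-Z_t\,dW_t-\int_Ek_t(e)\,\tilde N(dt,de),
\qquad X_\tau=\zeta,
\]
has a solution on $[S,\tau]$ in $\cS^2\times\Hb^2\times\Hb^2_\nu$, which is
unique on this interval. If $f\le f'$ both satisfy Assumption \ref{ass} and
$\zeta\le\zeta'$, then $\cE^f_{S,\tau}(\zeta)\le\cE^{f'}_{S,\tau}(\zeta')$.
\end{description}

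\end{document}
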